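\documentclass[leqno,10pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Sph}{\mathbb S}
\newcommand{\E}{\mathbb E}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\pa}{\partial}
\newcommand{\ep}{\epsilon}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{remark}
\newtheorem{rmk}{Remark}[section]

\begin{document}
\title[A short proof of the high order approximation]
{A short proof of the high order approximation for the Boltzmann equation without angular cutoff}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He and Zhou proved that replacing the collisions of angle $O(\ep)$ in the homogeneous Boltzmann equation by a Landau term changes the solution by $O(\ep^{3-2s})$ in weighted $L^1$ and Sobolev norms. We give a short and self-contained proof of this result. First we write both collision operators as mixtures of one family of circular means, and derive well-posedness from elementary estimates for that family. Then we bound the error in weighted $L^1$ and in a single unweighted Sobolev norm. The argument asks less of the initial datum, and it gives the order $4-2s$ when the Landau coefficient is matched to that accuracy.
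\end{abstract}

\maketitle

\section{Introduction}

\subsection{The Boltzmann equation}
This note concerns the spatially homogeneous equation
\begin{equation}\label{B}
\pa_tf=Q(f,f),\qquad
Q(g,h)=\int_{\R^3}\int_{\Sph^2}B(v-v_*,\sigma)(g'_*h'-g_*h)\,d\sigma\,dv_*,
\end{equation}
for a density $f(t,v)\ge0$ on $\R^3$. Stars and primes indicate evaluation at $v_*$ and at
\[
v'=\frac{v+v_*}2+\frac{|v-v_*|}2\sigma,\qquad v_*'=v+v_*-v'.
\]
We denote by $\theta$ the angle between $v-v_*$ and $\sigma$. As usual, $B$ is taken in symmetrized form, so that it vanishes for $\theta>\pi/2$.

\subsection{Assumptions on the collision kernel}
We work with the kernels of \cite{HZ}:
\begin{itemize}
\item (A-1) $B=|v-v_*|^\gamma b(\cos\theta)$ with $0<\gamma\le2$.
\item (A-2) $K^{-1}\theta^{-1-2s}\le\sin\theta\,b(\cos\theta)\le K\theta^{-1-2s}$ on $(0,\pi/2]$, with $0<s<1$ and $K\ge1$.
\end{itemize}
For $0<\ep\le\sqrt2/2$, let $Q^\ep$ be the operator with kernel $B\mathbf 1_{\sin(\theta/2)\ge\ep}$. For $\Lambda>0$, the Landau operator is
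\[
Q_L(g,h)=\Lambda\,\nabla\cdot\int_{\R^3}|z|^\gamma\big(|z|^2I-z\otimes z\big)\big(g_*\nabla h-(\nabla g)_*h\big)\,dv_*,\qquad z=v-v_* .
\]
The approximate equation of He and Zhou is
\begin{equation}\label{M}
\pa_tf^\ep=M^\ep(f^\ep,f^\ep),\qquad M^\ep=Q^\ep+\ep^{2-2s}Q_L .
\end{equation}
We put $M^0=Q$, so that \eqref{B} is the case $\ep=0$.

The constant $\Lambda$ has to be the one produced by the grazing limit of $b$. We measure the mismatch by
\begin{equation}\label{kappa}
\kappa_\ep=4\Lambda\ep^{2-2s}-\int_{\sin(\theta/2)<\ep}b(\cos\theta)\tan^2\frac\theta2\,d\sigma .
\end{equation}
In \cite{HZ} the link between $\Lambda$ and $b$ is expressed by the consistency estimate $M^\ep-Q=O(\ep^{3-2s})$ on smooth functions, see \cite[(1.4)]{HZ}. By \eqref{cons} and \eqref{diff} below, that estimate is equivalent to
\begin{equation}\label{match}
|\kappa_\ep|\lesssim\ep^{3-2s}.
\end{equation}
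So \eqref{match} is the normalization of \cite{HZ} written out, and Remark \ref{necessary} shows that the rate $\ep^{3-2s}$ fails without it. For example, if $\sin\theta\,b=K_0\theta^{-1-2s}(1+O(\theta^\beta))$ with $1\le\beta\le2$, then $\Lambda=4^{-1-s}\pi K_0/(1-s)$ gives $\kappa_\ep=O(\ep^{2+\beta-2s})$.

\subsection{Existing results, motivations and difficulties}
The passage from grazing collisions to the Landau operator is studied in \cite{D,He1,DHYZ}. For the Kac equation, Fournier and Godinho \cite{FG} replaced small collisions by a diffusion. For \eqref{M}, the estimate $f-f^\ep=O(\ep^{3-2s})$ is the main result of He and Zhou \cite[Theorems 1.2 and 1.3]{HZ}.

Their proof imports the sharp upper bounds of \cite{He2}, the weighted commutator estimates of \cite{CH}, the coercivity estimates of \cite{ADVW,DV} and the grazing expansion of \cite{He1}. Solutions are built by two nested iterations. Weighted norms are then propagated in $L^2$, $H^s$, $H^1$ and, by induction, $H^N$, and a second induction handles the error. Our purpose is to show that much less is needed. Apart from textbook inequalities and the classical conservation and entropy identities, we quote only interpolation between weighted Sobolev spaces.

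There are three difficulties. The first is that $M^\ep$ contains operators of two kinds. At a fixed angle, however, the collision operator is a mean over a circle. This mean is an even function of $\tau=\tan(\theta/2)$, and its second Taylor coefficient is the Landau operator. We therefore prove each estimate once, uniformly in $\tau$.

The second is that the usual trilinear bounds just fail to close the $H^1$ estimate by interpolation with $L^2$. We show in Theorem \ref{comm} that one derivative on the first argument of the collision operator costs nothing. This is the key step, and it takes us from $L^2$ to any $H^n$ at once.

The third is the loss of weight caused by $\gamma>0$. We deal with it in $L^1$ only, where positivity is available. The energy estimates carry no weight, and weighted Sobolev norms are recovered by interpolation at the end.

Several ingredients are borrowed, although we prove them here. Formula \eqref{cv} is the change of variables behind the cancellation lemma of \cite{ADVW}, and the separation of a collision into a spherical and a radial motion is used in \cite{He2}. The proof of Theorem \ref{coer} adapts that of \cite{ADVW}, which rests on Bobylev's identity \cite{Bo}. The cancellation in Theorem \ref{comm} is related to Tanaka's argument for Maxwell molecules \cite{T}. Proposition \ref{povzner} is a Povzner inequality, computed as in \cite{LM,HZ}. Lemma \ref{stab} is a version, uniform in the angle, of the stability estimate of Desvillettes and Mouhot \cite[Proposition 1.2]{DM}, whose cutoff case goes back to Arkeryd \cite{A}. A velocity dependent splitting of the angles, and the absorption of weights by moments and dissipation, both occur in \cite{HZ}.

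\subsection{Notations and main results}
We use the following conventions.
\begin{itemize}
\item $\br v=(1+|v|^2)^{1/2}$ and $\|h\|_{W^{m,p}_k}=\sum_{|\alpha|\le m}\|\br v^k\pa^\alpha h\|_{L^p}$. We write $L^p_k=W^{0,p}_k$.
\item $\|h\|_{H^m_l}=\|\br D^m\br v^lh\|_{L^2}$. For integers $m\ge0$ we have $H^m_l=W^{m,2}_l$ and $H^m_{l+2}\subset W^{m,1}_l$.
\item $\br{g,h}=\int gh\,dv$, $\ \br{g,h}_m=\sum_{|\alpha|\le m}\br{\pa^\alpha g,\pa^\alpha h}$ and $\hat h(\xi)=\int he^{-iv\cdot\xi}dv$.
\item Positive constants $c,C$, and those implied by $\lesssim$ and $\sim$, may depend on $\gamma,s,K,\Lambda$ and the indices of the spaces. They never depend on $\ep$, $\tau$ or time.
\item Initial data have mass one. The scaling $\varrho^{-1}f(t/\varrho)$ reduces mass $\varrho$ to this case. The constants then also depend on $\varrho$, as they do in the proofs of \cite{HZ}.
\end{itemize}

We recall the interpolation inequality
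\begin{equation}\label{I0}
\|h\|_{H^{(1-\vartheta)m_0+\vartheta m_1}_{(1-\vartheta)l_0+\vartheta l_1}}
\lesssim\|h\|_{H^{m_0}_{l_0}}^{1-\vartheta}\|h\|_{H^{m_1}_{l_1}}^{\vartheta},
\qquad m_i,l_i\in\R,\quad 0\le\vartheta\le1 .
\end{equation}
It is H\"older's inequality applied to the standard equivalence $\|h\|^2_{H^m_l}\sim\sum_j4^{jl}\|\psi_jh\|^2_{H^m}$, where $(\psi_j)$ is a dyadic partition of unity in $v$ (see \cite{He2,CHJ}). Take the endpoints $H^{m+\beta}$ and $H^{-2}_q\supset L^1_q$, with $\vartheta=\beta/(m+\beta+2)$. For $m,w\ge0$, $0<\beta\le1$ and $\eta>0$ we obtain
\begin{equation}\label{I1}
\|h\|_{H^m_w}\le\eta\|h\|_{H^{m+\beta}}+C_\eta\|h\|_{L^1_q}\qquad\text{if }q\ge w(m+3)/\beta .
\end{equation}

Our first theorem supplies the solutions.

\begin{thm}\label{wp}
Let $n\ge5$ be an integer, $q\ge5n(n+3)/s$ and $0\le f_0\in H^n\cap L^1_q$. For each $\ep\in[0,\sqrt2/2]$, equation \eqref{M} has exactly one non-negative solution $f^\ep\in L^\infty_{\rm loc}([0,\infty);H^n\cap L^1_q)$ with datum $f_0$. It has mass one, and for all $t\ge0$,
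\begin{equation}\label{unif}
\|f^\ep(t)\|_{L^1_q}+\|f^\ep(t)\|_{H^n}^2+\int_t^{t+1}\|f^\ep(t')\|^2_{H^{n+s}}\,dt'\le C\big(\|f_0\|_{L^1_q},\|f_0\|_{H^n}\big).
\end{equation}
\end{thm}

The second is the main result.

\begin{thm}\label{main}
Let $N\ge0$ be an integer, $l\ge0$, and
\[
0\le f_0\in H^{N+5}\cap L^1_q,\qquad q\ge q(N,l):=7(N+3)(l+N+11)/s .
\]
Let $f$ and $f^\ep$ solve \eqref{B} and \eqref{M} with datum $f_0$. Then for $t\ge0$ and $0<\ep\le\sqrt2/2$,
\begin{equation}\label{err}
\|f(t)-f^\ep(t)\|_{L^1_l}+\|f(t)-f^\ep(t)\|_{H^N_l}\le Ce^{Ct}\big(\ep^{4-2s}+|\kappa_\ep|\big),
\end{equation}
where $C=C(\|f_0\|_{L^1_q},\|f_0\|_{H^{N+5}})$. In particular, under \eqref{match} the error is at most $Ce^{Ct}\ep^{3-2s}$.
\end{thm}

\begin{rmk}
Theorem \ref{main} contains Theorems 1.2 and 1.3 of \cite{HZ}. The former bounds the error in $L^1_{2l}$ when $f_0$ lies in a weighted $H^5$ space and $q\ge\phi(5,2l+\gamma+12)$. The latter bounds it in $H^N_l$ when $f_0$ lies in a weighted $H^{N+5}$ space and $q\ge\varphi(N,l)$. Let $\zeta^j$ denote the iterates of $\zeta(l)=2l+7+(l+7)/s$. The recursions defining $\phi$ and $\varphi$ in \cite{HZ} give $\phi(5,l)\ge\zeta^4(l)$ and $\varphi(N,l)\ge\phi(5,2\zeta^N(l)+\gamma+17)$. Since $\zeta(l)+7\ge3(l+7)$ and $\zeta(l)\ge(l+7)/s$, it follows that
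\[
\phi(5,2l+\gamma+12)\ge\frac{27(2l+19)}s\ge q(0,2l),\qquad
\varphi(N,l)\ge\frac{54\cdot3^N(l+7)}s\ge q(N,l).
\]
The solutions considered in \cite{HZ} belong to our uniqueness class. The lower bounds on $l$ and the weight on the Sobolev norm of $f_0$ assumed there are not needed. The preparatory Theorem 1.1 of \cite{HZ} also treats rougher data and weights on the top derivatives. We neither use nor reprove those statements.
\end{rmk}

\subsection{Plan of the paper}
Section 2 contains the upper bound, coercivity and commutator estimates at a fixed angle. Theorem \ref{wp} is proved in Section 3, and Theorem \ref{main} in Section 4.

\section{Estimates of the collision operators}

Fix $v_*$ and put $z=v-v_*$, $r=|z|$. Write $\sigma=\cos\theta\,z/r+\sin\theta\,\omega$, where $\omega$ is a unit vector orthogonal to $z$, and let $\E$ be the mean over $\omega$. With $\tau=\tan(\theta/2)\in(0,1]$ and $\rho=\sqrt{1+\tau^2}$,
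\begin{equation}\label{geo}
z':=v'-v_*=\rho^{-2}(z+\tau r\omega),\qquad |z'|=r/\rho,\qquad |v'-v|=\tau r/\rho .
\end{equation}
In polar coordinates about $v_*$, the map $u\mapsto\E u'$ is a dilation composed with the mean over circles of angular radius $\theta/2$. This mean is symmetric on $L^2(\Sph^2)$, so
\begin{equation}\label{cv}
\int h\,\E u'\,dv=\rho^3\int u\,\E h(v+\tau r\omega)\,dv .
\end{equation}
In particular $\int\E u'\,dv=\rho^3\int u\,dv$, and by Jensen's inequality $h\mapsto\E h(v+\tau r\omega)$ is a contraction on $L^1$ and on $L^2$. By \eqref{cv}, the operators
\[
Ah=\tau^{-2}\big(\rho^3\,\E h(v+\tau r\omega)-h\big),\qquad A^*u=\tau^{-2}(\E u'-u)
\]
are adjoint to each other. We also have the product rule
\begin{equation}\label{prod}
A^*(hu)=hA^*u+uA^*h+\Gamma(h,u),\qquad \Gamma(h,u):=\tau^{-2}\E\big[(h'-h)(u'-u)\big],
\end{equation}
and we abbreviate $\Gamma(u)=\Gamma(u,u)$. Now define
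\begin{align*}
L_\tau h&=A(r^\gamma h)=\tau^{-2}r^\gamma\big(\rho^{3+\gamma}\,\E h(v+\tau r\omega)-h\big),\qquad 0<\tau\le1,\\
L_0h&=\tfrac14r^\gamma\big((r^2I-z\otimes z):\nabla^2h+2(3+\gamma)h\big).
\end{align*}
For $\tau\in[0,1]$, and for a finite measure $\mu$ on $[0,1]$, put
\[
\cQ_\tau(g,h)=\int g_*\,L_\tau h\,dv_*,\qquad \cQ_\mu=\int\cQ_\tau\,d\mu(\tau).
\]
These operators commute with translations, so they obey Leibniz' rule.

Let $\mu_0$ be the image of $\tau^2b\,d\sigma$ under $\sigma\mapsto\tau$. The weak form $\br{Q(g,h),u}=\iiint Bg_*h(u'-u)$ says that $Q=\cQ_{\mu_0}$. Expanding the divergence in $Q_L$ gives $Q_L=4\Lambda\cQ_0$. Hence, with $\bar\ep=\ep/\sqrt{1-\ep^2}\sim\ep$,
\begin{equation}\label{mix}
M^\ep=\cQ_{\mu_\ep},\qquad \mu_\ep=\mathbf 1_{\tau\ge\bar\ep}\,\mu_0+4\Lambda\ep^{2-2s}\delta_0 .
\end{equation}
By (A-2), $d\mu_0\sim\tau^{1-2s}d\tau$. The atom in \eqref{mix} is thus comparable to the mass that was removed, and
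\begin{equation}\label{adm}
\mu_\ep([0,1])\lesssim1,\qquad \mu_\ep([0,t])\gtrsim t^{2-2s}\quad(0<t\le1).
\end{equation}
Dissipation will be measured by
\[
\|u\|_\tau^2=\int\min\big(\br\xi^2,\tau^{-2}\big)|\hat u(\xi)|^2\,d\xi .
\]
Keeping only $\tau\le1/\br\xi$ and using \eqref{adm}, we get
\begin{equation}\label{Hs}
\int\|u\|_\tau^2\,d\mu_\ep(\tau)\gtrsim\|u\|_{H^s}^2 .
\end{equation}

The proofs in this section are written for Schwartz functions, and the estimates extend by density. The first one is Taylor's formula.

\begin{thm}\label{upper}
For $p\in\{1,2\}$, $k\ge0$, integers $m\ge0$ and $\tau\in[0,1]$,
\begin{align}
\|L_\tau h\|_{L^p_k}&\lesssim(1+\tau|v_*|)^k\br{v_*}^4\|h\|_{W^{2,p}_{k+4}},\label{up0}\\
\|\cQ_\tau(g,h)\|_{W^{m,p}_k}&\lesssim\|g\|_{W^{m,1}_{k+4}}\|h\|_{W^{m+2,p}_{k+4}},\label{up}\\
\|(\cQ_\tau-\cQ_0)(g,h)\|_{W^{m,p}_k}&\lesssim\tau^2\|g\|_{W^{m,1}_{k+6}}\|h\|_{W^{m+4,p}_{k+6}}.\label{cons}
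\end{align}
\end{thm}

\begin{proof}
The function $\Psi(t)=r^\gamma(1+t^2)^{(3+\gamma)/2}\,\E h(v+tr\omega)$ is even. We have $L_\tau h=\tau^{-2}(\Psi(\tau)-\Psi(0))$. Also $L_0h=\Psi''(0)/2$, because $2r^2\E[\omega\otimes\omega]=r^2I-z\otimes z$. Therefore
\[
|L_\tau h|\le\int_0^1|\Psi''(t\tau)|\,dt,\qquad
|L_\tau h-L_0h|\le\tau^2\int_0^1|\Psi^{(4)}(t\tau)|\,dt .
\]
For $0\le t\le\tau$, the point $w=v+tr\omega$ satisfies $r\le|w-v_*|$. Hence $\br r\lesssim\br w\br{v_*}$ and $\br v\le\br w+\tau r\lesssim\br w(1+\tau|v_*|)$. As $\gamma\le2$, this gives
\[
\br v^k|\Psi^{(j)}(t)|\lesssim(1+\tau|v_*|)^k\br{v_*}^{j+2}\,\E\Big[\br w^{k+j+2}\sum_{i\le j}|\nabla^ih(w)|\Big].
\]
By the contraction property, the last mean has $L^p(dv)$ norm $\lesssim\|h\|_{W^{j,p}_{k+j+2}}$. The case $j=2$ is \eqref{up0}. Integrating the cases $j=2,4$ against $|g_*|$ and using Leibniz' rule gives \eqref{up} and \eqref{cons}.
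\end{proof}

By \eqref{up}, \eqref{cons} and density, $\cQ_\tau(g,h)\to\cQ_0(g,h)$ in $L^p_k$ as $\tau\to0$ whenever $g\in L^1_{k+4}$ and $h\in W^{2,p}_{k+4}$. So the remaining estimates for $\cQ_\tau$, here and in Section 3, need only be proved for $\tau>0$. Coercivity comes next.

\begin{thm}\label{coer}
Suppose that $g\in L^1_4$ satisfies
\begin{equation}\label{hyp}
g\ge0,\qquad\int g\,dv=1,\qquad\int g\big(|v|^2+\log(1+g)\big)\,dv\le E .
\end{equation}
Then for $\tau\in[0,1]$, with $c$ and $C$ depending on $E$,
\[
\br{\cQ_\tau(g,u),u}\le-c\|u\|_\tau^2+C\|u\|_{L^2_1}^2 .
\]
\end{thm}

\begin{proof}
Integrating \eqref{prod} with $h=u$ against $r^\gamma$ gives
\begin{equation}\label{id}
2\br{A(r^\gamma u),u}=\frac{\rho^{3+\gamma}-1}{\tau^2}\int r^\gamma u^2\,dv-\int r^\gamma\Gamma(u)\,dv .
\end{equation}
It is therefore enough to show that
\begin{equation}\label{goal}
\|u\|_\tau^2\lesssim\iint g_*r^\gamma\Gamma(u)\,dv\,dv_*+\|u\|^2_{L^2_1}.
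\end{equation}
For any set $S$ and any $R,\lambda>0$ we have $\int_Sg\le E/R^2+E/\log(1+\lambda)+\lambda|S\cap B_R|$. So there are $R,\delta>0$, depending only on $E$, such that
\begin{equation}\label{nc}
|S\cap B_R|\le\delta\quad\Longrightarrow\quad\int_Sg\,dv\le\tfrac18 .
\end{equation}

\noindent{\it Step 1: The estimate without the factor $r^\gamma$.}
Let $0\le g_1\le g$ with $\int g_1\ge3/8$. For $\eta\ne0$ there is a phase $\beta$ such that
\[
\hat g_1(0)-|\hat g_1(\eta)|=\int g_1\big(1-\cos(\eta\cdot v+\beta)\big)\,dv .
\]
The slabs where $\operatorname{dist}(\eta\cdot v+\beta,2\pi\mathbb Z)\le d\min(1,|\eta|)$ meet $B_R$ in measure at most $C_Rd$. For a fixed small $d$, by \eqref{nc}, $g_1$ has mass at least $1/4$ outside them. Thus
\begin{equation}\label{ghat}
\hat g_1(0)-|\hat g_1(\eta)|\gtrsim\min(1,|\eta|^2).
\end{equation}

Define $\xi'$ from $\xi$ as $z'$ is defined from $z$ in \eqref{geo}. Both $\xi\cdot z'$ and $\xi'\cdot z$ are distributed as $\rho^{-2}(\xi\cdot z+\tau|\xi\times z|\cos\psi)$ with $\psi$ a uniform angle. This yields Bobylev's identity
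\[
\widehat{Au}(\xi)=\tau^{-2}\,\E\big[e^{-i(\xi-\xi')\cdot v_*}\hat u(\xi')-\hat u(\xi)\big].
\]
Insert it in \eqref{id} with $\gamma$ replaced by $0$, and integrate against $g_1(v_*)$. Use
\[
2|\hat g_1(\xi-\xi')\hat u(\xi')\hat u(\xi)|\le\hat g_1(0)|\hat u(\xi')|^2+|\hat g_1(\xi-\xi')||\hat u(\xi)|^2
\]
and $\int\E|\hat u(\xi')|^2d\xi=\rho^3\int|\hat u|^2d\xi$. The terms containing $\rho^3$ cancel, and we find
\[
\iint g_{1*}\Gamma(u)\,dv\,dv_*\ge\frac1{(2\pi)^3\tau^2}\int\E\big[\hat g_1(0)-|\hat g_1(\xi-\xi')|\big]|\hat u(\xi)|^2\,d\xi .
\]
Since $|\xi-\xi'|=\tau|\xi|/\rho$, estimate \eqref{ghat} gives
\begin{equation}\label{maxw}
\|u\|_\tau^2\lesssim\iint g_{1*}\Gamma(u)\,dv\,dv_*+\|u\|_{L^2}^2 .
\end{equation}

\noindent{\it Step 2: Separating $v$ from $v_*$.}
Choose $a$ with $\int_{v_1<a}g=1/2$. By \eqref{nc} there is $d=d(E)>0$ such that both functions $g_\pm=g\mathbf 1_{\pm(v_1-a)>2d}$ have mass at least $3/8$. Write $1=\chi_++\chi_-$, where $0\le\chi_\pm\le1$, $|\nabla\chi_\pm|\le1/d$, and $\chi_\pm=0$ on $\{\pm(v_1-a)\ge d\}$. Then $r\ge d$ whenever $g_\pm(v_*)\chi_\pm(v)\ne0$. From $(\chi u)'-\chi u=\chi(u'-u)+(\chi'-\chi)u'$ and \eqref{geo} we get
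\[
g_{\pm}(v_*)\,\Gamma(\chi_\pm u)\lesssim g_*\Big(r^\gamma\Gamma(u)+\E\big[|z'|^2u'^2\big]\Big).
\]
The last term has integral $\rho^3\iint g_*r^2u^2\lesssim\|u\|_{L^2_1}^2$. Applying \eqref{maxw} to the two pairs $(g_\pm,\chi_\pm u)$ and adding proves \eqref{goal}.
\end{proof}

The last estimate concerns the commutator with a derivative. Its right side contains no derivative of $g$.

\begin{thm}\label{comm}
Let $\pa$ be a first order partial derivative. For $\tau\in[0,1]$,
\[
|\br{\cQ_\tau(\pa g,h),u}|\lesssim\|g\|_{L^1_3}\|h\|_{H^1_3}\|u\|_\tau .
\]
\end{thm}

\begin{proof}
Put $h_1=r^\gamma h$ and $h_2=h\,\pa(r^\gamma)$. These functions are smooth away from $v_*$, and $h_1\in H^1$, $h_2\in L^2$. By Leibniz' rule,
\begin{equation}\label{split}
\cQ_\tau(\pa g,h)=\pa\cQ_\tau(g,h)-\cQ_\tau(g,\pa h)=\int g_*\big([\pa,A]h_1+Ah_2\big)\,dv_* .
\end{equation}
We estimate the two terms for fixed $v_*$, regarding all functions as functions of $z$.

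\noindent{\it Step 1: Two bounds for $\Gamma$.}
The path $t\mapsto(z+tr\omega)/(1+t^2)$, $0\le t\le\tau$, joins $z$ to $z'$. Its speed is at most $r$, and its distance from the origin stays between $r/\sqrt2$ and $r$. The Cauchy--Schwarz inequality along this path, followed by \eqref{cv} for each $t$, gives
\begin{equation}\label{G1}
\int\br r^{\pm2}\Gamma(w)\,dv\lesssim\int\br r^{\pm2}r^2|\nabla w|^2\,dv .
\end{equation}
Trivially, also $\int\Gamma(w)\,dv\lesssim\tau^{-2}\|w\|_{L^2}^2$. Apply \eqref{G1} to the part of $u$ with frequencies $\br\xi\le1/\tau$, and the trivial bound to the rest. We obtain
\begin{equation}\label{G2}
\int\br r^{-2}\Gamma(u)\,dv\lesssim\|u\|_\tau^2 .
\end{equation}

\noindent{\it Step 2: The term $[\pa,A]h_1$.}
The operator $A$ commutes with dilations and rotations about $v_*$. Hence it commutes with $X_0=z\cdot\nabla$ and with $X=(X_1,X_2,X_3)=z\times\nabla$. With $y=z/r^2$ we have $\nabla=yX_0-y\times X$. So $\pa=\sum_{i=0}^3c_iX_i$, where each $c_i$ is zero or, up to sign, a component of $y$. It follows that $[\pa,A]=\sum_i[c_i,A]X_i$, and
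\[
\br{[\pa,A]h_1,u}=\sum_i\br{X_ih_1,A^*(c_iu)-c_iA^*u}
=\tau^{-2}\sum_i\int X_ih_1\;\E\big[(c_i'-c_i)u'\big]\,dv .
\]
By \eqref{geo},
\[
y'-y=\frac{z'}{|z'|^2}-\frac z{r^2}=\frac{\tau\omega}r .
\]
This has mean zero, so $u'$ may be replaced by $u'-u$ in the last integral. As $|X_ih_1|\le r|\nabla h_1|$, estimate \eqref{G2} gives
\[
|\br{[\pa,A]h_1,u}|\lesssim\int|\nabla h_1|\,\Gamma(u)^{1/2}\,dv\lesssim\|\br r\nabla h_1\|_{L^2}\|u\|_\tau .
\]

\noindent{\it Step 3: The term $Ah_2$.}
Integrating \eqref{prod} in $v$ gives
\[
2\br{Ah_2,u}=\br{(A-A^*)h_2,u}+\frac{\rho^3-1}{\tau^2}\br{h_2,u}-\int\Gamma(h_2,u)\,dv .
\]
Since $z+\tau r\omega=\rho^2z'$,
\[
(A-A^*)h_2=\tau^{-2}\,\E\int_1^{1+\tau^2}\frac d{dt}\big[t^{3/2}h_2(tz')\big]\,dt .
\]
Hence $\|(A-A^*)h_2\|_{L^2}\lesssim\|h_2\|_{L^2}+\|r\nabla h_2\|_{L^2}$. For the integral of $\Gamma(h_2,u)$ we use Cauchy--Schwarz, \eqref{G1} and \eqref{G2}. Altogether,
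\[
|\br{Ah_2,u}|\lesssim\big\|\br r(|h_2|+r|\nabla h_2|)\big\|_{L^2}\|u\|_\tau .
\]

To conclude, observe that
\[
\br r\big(|\nabla h_1|+|h_2|+r|\nabla h_2|\big)\lesssim\br{v_*}^3\br v^3\big(|h|/r+|\nabla h|\big).
\]
By Hardy's inequality $\|w/r\|_{L^2}\le2\|\nabla w\|_{L^2}$, the right side has $L^2$ norm $\lesssim\br{v_*}^3\|h\|_{H^1_3}$. It remains to integrate against $|g_*|$ in \eqref{split}.
\end{proof}

We combine the last two theorems. Expand $\pa^\alpha\cQ_\tau(g,h)$ by Leibniz' rule. Use Theorem \ref{coer} for the term with no derivative on $g$. Use Theorem \ref{comm} and Young's inequality for all the others. Under \eqref{hyp}, for every integer $m\ge0$, this gives
\begin{equation}\label{energy}
\br{\cQ_\tau(g,h),h}_m+c\sum_{|\alpha|\le m}\|\pa^\alpha h\|_\tau^2
\le C\|h\|^2_{H^m_1}+C\sum_{i=0}^{m-1}\|g\|_{W^{i,1}_3}^2\|h\|_{H^{m-i}_3}^2 .
\end{equation}

\section{Well-posedness for the approximate equation: existence and uniqueness}

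We first prove two weighted $L^1$ estimates, and then construct the solution by compactness.

\subsection{Moments and stability in weighted $L^1$}

\begin{prop}\label{povzner}
Let $k\ge4$, $0<\tau\le1$ and $0\le g,h\in L^1_{k+2}$. Then
\[
\br{\cQ_\tau(g,h)+\cQ_\tau(h,g),\br v^k}
\le C\big(\|g\|_{L^1_2}\|h\|_{L^1_k}+\|g\|_{L^1_k}\|h\|_{L^1_2}\big)-c\|g\|_{L^1}\|h\|_{L^1_{k+\gamma}} .
\]
Without its last term, the bound also holds, uniformly in $R$, when the factor $r^\gamma$ of the collision kernel is replaced by $\min(r^\gamma,R)$.
\end{prop}

\begin{proof}
Let $x=\br v^2$, $y=\br{v_*}^2$, $p=k/2$ and $a=\sin^2(\theta/2)$, so that $a\sim\tau^2$ and $a\le1/2$. The left side equals $\tau^{-2}\iint g_*h\,r^\gamma\Theta\,dv\,dv_*$, where
\[
\Theta=\E\big[\br{v'}^k+\br{v_*'}^k\big]-x^p-y^p .
\]
From $v'=(1-a)v+av_*+\sqrt{a(1-a)}\,r\omega$ we get
\[
\br{v'}^2=(1-a)x+ay+Z,\qquad Z=2\sqrt{a(1-a)}\,r\,\omega\cdot v .
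\]
Here $\E Z=0$. Also $Z^2\le4axy$, because $r|\omega\cdot v|\le|v\times v_*|$. Since $\br{v'}^2\le x+y$ and $p\ge2$, Taylor's formula gives
\begin{align*}
\E\br{v'}^k&\le\big((1-a)x+ay\big)^p+Ca\,xy(x+y)^{p-2}\\
&\le(1-a)^px^p+a^py^p+Ca(x^{p-1}y+xy^{p-1}).
\end{align*}
Add the symmetric bound for $v'_*$ and use $(1-a)^p+a^p\le1-a$. Then
\[
\Theta\le-a(x^p+y^p)+Ca(x^{p-1}y+xy^{p-1}).
\]
In the negative term use $r^\gamma\ge\frac12\br v^\gamma-y$. In the positive term use $r^\gamma\lesssim x+y$ and $(x+y)(x^{p-1}y+xy^{p-1})\lesssim x^py+xy^p$. For the truncated kernel, simply drop the negative term.
\end{proof}

\begin{lem}\label{stab}
Let $k\ge4$, $\tau\in[0,1]$ and $F,G\in W^{2,1}_{k+4}$ with $G\ge0$. Then
\[
\br{\cQ_\tau(G,F)+\cQ_\tau(F,G),\br v^k\sgn F}\le C\|G\|_{W^{2,1}_{k+4}}\|F\|_{L^1_k}.
\]
\end{lem}

\begin{proof}
We may assume $\tau>0$. The formula for $L_\tau$ shows that $(\sgn F)L_\tau F\le L_\tau|F|$. Moreover $|L_\tau G|=L_\tau G+2(L_\tau G)^-$, where $x^-=\max(-x,0)$. So the left side is at most
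\[
\br{\cQ_\tau(G,|F|)+\cQ_\tau(|F|,G),\br v^k}+2\int|F_*|\,\|(L_\tau G)^-\|_{L^1_k}\,dv_* .
\]
Proposition \ref{povzner} bounds the first term. For the second, it suffices to show that
\[
\|(L_\tau G)^-\|_{L^1_k}\lesssim\br{v_*}^4\|G\|_{W^{2,1}_{k+4}} .
\]
If $\tau|v_*|\le1$, this follows from \eqref{up0}. If $\tau|v_*|>1$, it follows from $(L_\tau G)^-\le\tau^{-2}r^\gamma G\le|v_*|^2r^\gamma G$.
\end{proof}

\subsection{A regularized equation}

\begin{lem}\label{reg}
Let $\nu>0$, and let $\mu$ be a finite positive measure with compact support in $(0,1]$. Let $f_0$ be a Schwartz function of mass one that is bounded below by a Gaussian. Then
\[
\pa_tf=\cQ_\mu(f,f)+\nu\Delta f,\qquad f(0)=f_0,
\]
has a global non-negative solution that is bounded in the Schwartz class on bounded time intervals. It has mass one and satisfies
\[
\int f|v|^2\,dv=\int f_0|v|^2\,dv+6\nu t,\qquad \int f\log f\,dv\le\int f_0\log f_0\,dv .
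\]
\end{lem}

\begin{proof}
Here $\cQ_\mu$ is a cutoff Boltzmann operator, with finite angular measure $\tau^{-2}d\mu$. Let $\cQ^R$ be the same operator with kinetic factor $\min(r^\gamma,R)$, and put $\lambda=R\int\tau^{-2}d\mu$. The bilinear map $P(g,h)=\cQ^R(g,h)+\lambda h\int g$ is bounded on $L^1$, preserves positivity, and satisfies $\int P(g,h)=\lambda\int g\int h$. Therefore
\[
f\longmapsto e^{t(\nu\Delta-\lambda)}f_0+\int_0^te^{(t-t')(\nu\Delta-\lambda)}P(f,f)(t')\,dt'
\]
is a contraction on $L^1$-continuous paths of probability densities, on a time interval depending only on $\lambda$. Repeating this gives a global solution $f^R\ge e^{t(\nu\Delta-\lambda)}f_0$ of the truncated equation.

Fix $T>0$. All moments of $f^R$ are finite, because $\|P(f,f)\|_{L^1_k}\lesssim\lambda\|f\|_{L^1_k}$ for a probability density $f$. Collisions conserve energy, so the energy identity holds. By Proposition \ref{povzner} and Gronwall's inequality, every moment is then bounded on $[0,T]$ uniformly in $R$. Also uniformly in $R$, for $t\le T$,
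\[
\|\cQ^R(f,f)\|_{W^{i,1}_k}\le C_\mu\|f\|^2_{W^{i,1}_{k+2}},\qquad
\|\nabla e^{\nu t\Delta}u\|_{L^1_k}\le C_{\nu,T}\,t^{-1/2}\|u\|_{L^1_k}.
\]
By Duhamel's formula and induction on $i$, the family $f^R$ is bounded in every $W^{i,1}_k$ on $[0,T]$.

The Gaussian lower bound gives $|\log f^R|\le C_{R,T}\br v^2$. This justifies the $H$-theorem, and the heat term also decreases the entropy. Finally we let $R\to\infty$ along a subsequence, using Ascoli's theorem.
\end{proof}

\subsection{Uniform bounds and passage to the limit}

\begin{proof}[\bf Proof of Theorem \ref{wp}]
For $j\ge2$, let $\mu^j$ be the image of $\mu_\ep$ under $\tau\mapsto\max(\tau,1/j)$, and let $\nu_j=j^{2s-2}$. Choose data as in Lemma \ref{reg} that converge to $f_0$ in $H^n\cap L^1_q$, with norms at most twice those of $f_0$. Let $f_j$ be the corresponding solutions for $(\mu^j,\nu_j)$. In Steps 1 and 2 we write $f=f_j$ and work on $[0,1/\nu_j]$, where the energy is bounded. The constants depend on the two norms of $f_0$, but not on $j$.

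\noindent{\it Step 1: Moments and entropy.}
Proposition \ref{povzner}, \eqref{adm} and $\Delta\br v^q\lesssim\br v^q$ give
\[
\frac d{dt}\|f\|_{L^1_q}\le C\|f\|_{L^1_q}-c\|f\|_{L^1_{q+\gamma}}\le C'-\|f\|_{L^1_q}.
\]
So $\|f\|_{L^1_q}\le C$. Next, $f\log(1+f)\le f\log f+\sqrt f$ and $\int\sqrt f\lesssim\|f\|_{L^1_4}^{1/2}$, while $\int f\log f\le\|f(0)\|_{L^2}^2$. Hence $f(t)$ satisfies \eqref{hyp} with a fixed $E$.

\noindent{\it Step 2: Sobolev norms.}
Put $\lambda=\min(\br\xi,j)$. By \eqref{adm},
\[
\int\min(\br\xi^2,\tau^{-2})\,d\mu^j\ge\lambda^2\mu_\ep([0,1/\lambda])\gtrsim\lambda^{2s}.
\]
For $\br\xi\ge j$ we also have $\nu_j|\xi|^2\gtrsim\br\xi^{2s}$. Thus $\int\|u\|_\tau^2\,d\mu^j+\nu_j\|\nabla u\|_{L^2}^2\gtrsim\|u\|_{H^s}^2$.

For $1\le i\le m-1$, interpolation \eqref{I0} between $L^2$ and $H^m_{5m}$ gives
\[
\|f\|_{W^{i,1}_3}\|f\|_{H^{m-i}_3}\lesssim\|f\|_{H^i_{5i}}\|f\|_{H^{m-i}_{5(m-i)}}\lesssim\|f\|_{L^2}\|f\|_{H^m_{5m}} .
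\]
For $i=0$, the factor $\|f\|_{L^1_3}$ is bounded. So \eqref{energy} with $m=0$ and $m=n$ yields
\begin{align*}
\frac d{dt}\|f\|_{L^2}^2+c\|f\|_{H^s}^2&\le C\|f\|_{L^2_1}^2,\\
\frac d{dt}\br{f,f}_n+c\|f\|_{H^{n+s}}^2&\le C\big(1+\|f\|_{L^2}^2\big)\|f\|^2_{H^n_{5n}} .
\end{align*}
By \eqref{I1} with $\beta=s$ and Step 1, the first right side is at most $\frac c2\|f\|_{H^s}^2+C$. Hence $\|f\|_{L^2}\le C$. Since $q\ge5n(n+3)/s$, the second right side is then at most $\frac c2\|f\|^2_{H^{n+s}}+C$. This proves \eqref{unif} for $f_j$ within $[0,1/\nu_j]$.

\noindent{\it Step 3: Existence.}
Fix $T$ and take $j$ large. By \eqref{I1} with $\beta=1$, the $f_j$ are bounded in $H^4_{12}$ on $[0,T]$. By \eqref{up}, the $\pa_tf_j$ are bounded in $L^2$. By Ascoli's theorem, a subsequence converges in $C([0,T];H^2_6)$ for every $T$. Moreover, \eqref{cons} gives $\|(\cQ_{\mu^j}-M^\ep)(f_j,f_j)\|_{L^2}\le Cj^{-2}$. In view of \eqref{up}, the limit solves \eqref{M}. It is non-negative, has mass one, and satisfies \eqref{unif} by lower semicontinuity.

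\noindent{\it Step 4: Uniqueness.}
Let $F$ be the difference and $G$ the half sum of two solutions. Both are locally bounded in $H^4_{12}\subset W^{2,1}_8$, and $\pa_tF=M^\ep(G,F)+M^\ep(F,G)$. By \eqref{up}, $F$ is locally Lipschitz in time with values in $L^1_4$. Lemma \ref{stab} gives $\frac d{dt}\|F\|_{L^1_4}\le C_T\|F\|_{L^1_4}$ almost everywhere on $[0,T]$. Hence $F=0$.
\end{proof}

\section{Error estimates for the approximation}

By \eqref{kappa} and \eqref{mix},
\begin{equation}\label{diff}
M^\ep-Q=\kappa_\ep\cQ_0-\int_{\tau<\bar\ep}(\cQ_\tau-\cQ_0)\,d\mu_0(\tau),\qquad
\int_{\tau<\bar\ep}\tau^2\,d\mu_0\lesssim\ep^{4-2s}.
\end{equation}

\begin{proof}[\bf Proof of Theorem \ref{main}]
Set
\[
m=N+1,\qquad n=N+5,\qquad k=(N+3)(l+8)/s,\qquad\delta=\ep^{4-2s}+|\kappa_\ep| .
\]
Then
\[
q\ge5n(n+3)/s,\qquad q\ge7(k+8),\qquad k\ge6(m+3)/s,\qquad k\ge(N+3)l .
\]
The first inequality lets us apply Theorem \ref{wp} to $f$ and $f^\ep$. By the first two inequalities and \eqref{I1}, both solutions are bounded in $H^4_{k+8}\cap H^{n-1}_8$ uniformly in time, and $\int_0^t\|f\|_{H^n_6}^2\,dt'\le C(1+t)$. Let $\Upsilon=(M^\ep-Q)(f,f)$. From \eqref{diff}, \eqref{up} and \eqref{cons} we obtain
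\begin{equation}\label{res}
\|\Upsilon(t)\|_{L^1_k}\le C\delta,\qquad\int_0^t\|\Upsilon\|_{H^m}^2\,dt'\le C(1+t)\delta^2 .
\end{equation}
Put $F=f^\ep-f$ and $G=(f^\ep+f)/2$. Then $F(0)=0$, and the equation for $F$ can be written in two ways:
\begin{align}
\pa_tF&=M^\ep(G,F)+M^\ep(F,G)+\Upsilon\label{e1}\\
&=M^\ep(f^\ep,F)+M^\ep(F,f)+\Upsilon .\label{e2}
\end{align}
By \eqref{up}, $F$ is Lipschitz in time with values in $L^1_k\cap H^m$. This justifies the differentiations below.

\noindent{\it Step 1: The weighted $L^1$ norm.}
Test \eqref{e1} with $\br v^k\sgn F$. Lemma \ref{stab} and \eqref{res} give $\frac d{dt}\|F\|_{L^1_k}\le C\|F\|_{L^1_k}+C\delta$. Hence
\begin{equation}\label{L1}
\|F(t)\|_{L^1_k}\le Ce^{Ct}\delta .
\end{equation}

\noindent{\it Step 2: The unweighted $H^m$ norm.}
Take the $H^m$ product of \eqref{e2} with $F$. By \eqref{energy} and \eqref{Hs},
\[
\br{M^\ep(f^\ep,F),F}_m\le-c\|F\|_{H^{m+s}}^2+C\|F\|_{H^m_3}^2 .
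\]
By \eqref{up}, $\|M^\ep(F,f)\|_{H^m}\lesssim\|F\|_{W^{m,1}_4}\|f\|_{H^{m+2}_4}\le C\|F\|_{H^m_6}$. Consequently
\[
\frac d{dt}\br{F,F}_m\le-c\|F\|_{H^{m+s}}^2+C\|F\|_{H^m_6}^2+C\|\Upsilon\|_{H^m}^2
\le C\|F\|_{L^1_k}^2+C\|\Upsilon\|_{H^m}^2 .
\]
The last step is \eqref{I1} with $\beta=s$, which applies because $k\ge6(m+3)/s$. Integrating in time and using \eqref{res} and \eqref{L1}, we find $\|F(t)\|_{H^m}\le Ce^{Ct}\delta$.

\noindent{\it Step 3: Recovering the weight.}
Since $k\ge(N+3)l$, inequality \eqref{I1} with $\beta=1$ gives
\[
\|F\|_{L^1_l}+\|F\|_{H^N_l}\lesssim\|F\|_{H^{N+1}}+\|F\|_{L^1_k}\le Ce^{Ct}\delta .
\]
This is \eqref{err}.
\end{proof}

\begin{rmk}\label{necessary}
The term $|\kappa_\ep|$ cannot be removed from \eqref{err}. Suppose that $Q_L(f_0,f_0)\ne0$. By continuity in time, there are $u\in C_c^\infty$ and $T>0$ with $\int_0^T\br{\cQ_0(f,f),u}\,dt\ne0$. Taylor's formula gives $|A^*u|\le C_u\br r^2$, so that $|\br{M^\ep(g,h),u}|\le C_u\|g\|_{L^1_4}\|h\|_{L^1_4}$. Test \eqref{e1} with $u$, integrate over $[0,T]$, and use \eqref{diff} and \eqref{cons}. We get
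\[
|\kappa_\ep|\le C\Big(\sup_{t\le T}\|f(t)-f^\ep(t)\|_{L^1_4}+\ep^{4-2s}\Big).
\]
Thus an error of order $\ep^{3-2s}$ forces \eqref{match}.
\end{rmk}

\end{document}
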